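# Fast, Robust and Optimal Inference on One Coefficient with Many Weak Instruments and Many Endogenous Regressors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a confidence interval for one linear combination of the coefficients of a linear instrumental variables model. It requires no numerical optimization. Its coverage is at least the nominal level in every finite sample, whatever the strength of the instruments, the form of the heteroskedasticity, the number of regressors $d_X$ and the number of instruments $d_Z$. Let $\lambda$ be the smallest canonical correlation between regressors and instruments. For sub-Gaussian designs, possibly interacted with strata, we show that the threshold for informative inference is
$$n\lambda^2\asymp d_X\log(ed_X)+\sqrt{d_Xd_Z\log(ed_X)}.$$
Below it, no valid method can guarantee a bounded interval. Above it, our interval has the optimal order of length. If $n\lambda^2$ is also large relative to $d_Z$, its length is within any prescribed factor of that of the efficient GMM interval.

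**Key words:** Subvector inference, weak instruments, many instruments, many endogenous regressors, self-normalization.

## 1. Introduction

Applied work with instrumental variables usually reports one effect at a time, whereas most identification-robust methods deliver a set for the whole coefficient vector. Projecting that set has two costs. The critical value reflects every moment condition rather than the one effect of interest, and the set being projected need not be convex. Gautier and Rose (2022) propose a self-normalized confidence set (SNIV) with a finite sample guarantee, and bound its projections using a hierarchy of semidefinite programs. They leave open how to conduct robust inference directly on a subvector when there are many regressors. Behind this lies a more basic question: how strong must the instruments be for robust inference on one effect to be possible at all?

We answer both questions. First, we construct an interval which we call Sequentially Balanced Instrumental Variables (SBIV). Its coverage holds for every $n$, $d_X$ and $d_Z$ under either symmetry or a bound on kurtosis, with no condition on the first stage (Theorem 1). Its critical value does not depend on $d_X$ or $d_Z$, and it has the computational cost of two-step GMM.

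Second, we show that SBIV is optimal (Theorems 2 and 3). Let $\sigma^2$ be the efficient GMM variance for the effect of interest, and define
$$\ell=\log(ed_X),\qquad \chi=1+\frac{d_Z}{n\lambda^2},\qquad \kappa=\frac{d_X\ell}{n\lambda^2}\,\chi .\tag{1}$$
For the designs of Section 5 there are three regimes.

- If $\kappa\to\infty$, every valid confidence set is unbounded with probability about $1-\alpha$ or more in some design.
- If $\kappa\to0$, SBIV has length of order at most $\sigma\sqrt{\chi/n}$, and no valid set improves on this order in all designs. Here $d_Z$ may be much larger than $n$.
- If $\kappa\to0$ and $\chi\to1$, SBIV is within any prescribed factor of the efficient length.

The construction has two parts. We build a scalar instrument one observation at a time, so that it is almost exactly orthogonal to the nuisance regressors in the sample while the moment condition remains a martingale. We then bound the remaining influence of the nuisance parameters using a quadratic polynomial whose reciprocal, at the true parameter, is a supermartingale. This second device replaces non-convex projection by an explicit formula.

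### 1.1 Related literature

Subvector tests which improve on projection are available under homoskedasticity (Guggenberger et al., 2012; Londschien and Bühlmann, 2024) and under an approximate Kronecker structure (Guggenberger et al., 2024). Under general heteroskedasticity, Chaudhuri and Zivot (2011) and Andrews (2017) optimize over a first-step confidence set for the nuisance parameters. We share their two-step logic. Their results are asymptotic with fixed dimensions, and Guggenberger et al. (2024) point out that the computing time of such methods can be expected to grow exponentially in the number of nuisance parameters. Schlemper and Moreira (2026) invert robust tests by polynomial root finding, which does not alter the tests' statistical properties.

With many instruments and one endogenous regressor, Mikusheva and Sun (2022) show that consistent testing requires the concentration parameter to be large relative to $\sqrt{d_Z}$. Our threshold reduces to theirs when $d_X=1$. To our knowledge, its dependence on $d_X$ is new, as is its attainment by an interval with finite sample coverage.

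Many regressors cause difficulty even under strong identification. For $Z$-estimators in dimension $d$, Lin et al. (2024) show that plug-in inference can fail unless $d^2\ll n$, and that the jackknife relaxes this to $d^{3/2}\ll n$. For least squares projections, Chang and Kuchibhotla (2026) reach $d\log^2(en)\ll n$ under weaker moment conditions than our Theorem 2. Neither paper addresses weak identification. Intervals which are both valid in finite samples and asymptotically efficient are given by Romano and Wolf (2000) for a mean and by Derumigny et al. (2025) for least squares. Xia et al. (2024) give non-asymptotic intervals based on the standard IV estimator.

Several ingredients are borrowed. The pilot estimator is split-sample IV (Angrist and Krueger, 1995). The recursion for the weights adapts the online debiasing of Deshpande et al. (2018), which was designed for least squares with adaptively collected data. The tail bounds use self-normalized supermartingales (de la Peña et al., 2009) and Lindeberg's replacement method. The lower bound quantifies the unboundedness argument of Dufour (1997) using mixtures. We have not found the quadratic recursion of Section 4 elsewhere.

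Section 2 gives the model, Section 3 defines SBIV and Section 4 gives the quadratic recursion. Sections 5 and 6 contain the upper and lower bounds on length, and Section 7 concludes. Proofs are in the appendix.

### 1.2 Setup & notation

We observe $n$ i.i.d. copies of $(Y,X,Z)\in\mathbb R\times\mathbb R^{d_X}\times\mathbb R^{d_Z}$ with distribution $\mathbb P$. Let $U(b)=Y-X^\top b$. For a batch $B$ of observations, $\mathbb E_B$ is the average over $B$. We write $|\cdot|_p$ for the $\ell^p$-norm, $\|\cdot\|$ for the operator norm and $\Phi$ for the normal CDF. The function $\psi(x)=\max(-1,\min(x,1))$ clips its argument to $[-1,1]$. The object of interest is $u^\top\beta$ for a given $u\neq0$.

## 2. Model

For a constant $\mu\ge0$ chosen by the researcher, the model is
$$\mathbb E[ZU(\beta)]=0,\tag{2}$$
$$\big|\mathbb E[\psi(c^\top ZU(\beta))]\big|\le\mu\,\mathbb E[\psi(c^\top ZU(\beta))^4]\quad\text{for all }c\in\mathbb R^{d_Z}.\tag{3}$$
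Let $\mathcal I$ be the set of $\beta$ satisfying (2)-(3). It need not be a singleton or bounded. Condition (3) limits the asymmetry of the moments, and covers the following classes.

**Class 1.** *The vector $ZU(\beta)$ is symmetric.*

**Class 2.** *For all $c$, $\mathbb E[(c^\top ZU(\beta))^4]\le\mu_4\,\mathbb E[(c^\top ZU(\beta))^2]^2<\infty$.*

**Class 3.** *$\mathbb E[U(\beta)|Z]=0$ and $\mathbb E[U(\beta)^4|Z]\le\mu_4\,\mathbb E[U(\beta)^2|Z]^2<\infty$.*

**Proposition 1.** *Under (2), condition (3) holds with $\mu=0$ in Class 1, and with $\mu=\mu_4^2$ in Classes 2 and 3.*

None of the classes restricts the distribution of $X$ given $Z$. Classes 1 and 3 allow any conditional variance function.

## 3. Sequentially Balanced Instrumental Variables

Fix $\alpha\in(0,1)$ and a tuning constant $\epsilon\in(0,1/4]$, which controls the loss of efficiency. Set
$$\nu=4+5\mu,\qquad\delta=\epsilon\alpha,\qquad a=\frac{\delta\epsilon^3}{17\nu},\qquad z=-\Phi^{-1}\Big(\frac{\alpha-3\delta}{2}\Big).$$
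The observations are used in order. There are eleven batches of size $m=\lfloor\epsilon n/11\rfloor$ and a main sample of size $N=n-11m$.

### 3.1 Construction

As in two-step GMM, the following routine is run twice.

**Algorithm 1 (pilot).** Given a $d_Z\times d_Z$ weight matrix $W$, take three new batches $B_1,B_2,B_3$.

1. Set $\widehat M_j=\mathbb E_{B_j}[ZX^\top]$, $H=\widehat M_1^\top W\widehat M_2$, $\bar H=(H+H^\top)/2$ and $L=H^{-1}\widehat M_1^\top W$.
2. Let $\widehat\lambda^2$ be the smallest eigenvalue of $\mathbb E_{B_2}[XX^\top]^{-1}\bar H$. Obtain $\widehat\kappa$ by putting $\widehat\lambda$ in (1), and set $k=m\sqrt{\widehat\kappa}/\ell$.
3. Starting from $b=L\,\mathbb E_{B_2}[ZY]$, pass once through $B_3$ with the update $b\leftarrow b+LZ_iU_i(b)/k$. Call the result $\widetilde\beta$.

**Algorithm 2 (weights).**

1. Run Algorithm 1 with $W=I$. On a new batch $B$, compute
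$$\widehat\Omega=\mathbb E_B\big[ZZ^\top\min(U(\widetilde\beta)^2,1/\epsilon)\big],\qquad\widehat W=(\widehat\Omega+\epsilon I)^{-1}+\epsilon I.$$
2. Run Algorithm 1 with $W=\widehat W$. From now on, $L,\bar H,\widehat\lambda,k,\widetilde\beta$ refer to this run. On a new batch $B$, compute $\widehat s^{\,2}=\mathbb E_B[(u^\top LZ)^2U(\widetilde\beta)^2]/N$.
3. On the main sample, set $\omega_i=u^\top LZ_i/N$. Let $r_0=u-\sum_i\omega_iX_i$.
4. On the next $2m$ observations, relabelled $i=1,\dots,2m$, set
$$\gamma_i=\frac1{\max(m+1-i,\,k)},\qquad\omega_i=\gamma_i\,r_{i-1}^\top LZ_i,\qquad r_i=r_{i-1}-\omega_iX_i.$$
Let $r=r_{2m}$.

We report $\mathbb R$ if $m=0$, if $\widehat s=0$, or if $\bar H$ or $\mathbb E_{B_2}[XX^\top]$ fails to be positive definite in either run.

With sums running over the observations of steps 3 and 4, the estimator is
$$\widehat\theta=u^\top\widetilde\beta+\sum_i\omega_iU_i(\widetilde\beta).$$
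Because $\sum_i\omega_iX_i=u-r$, we have for every $\beta$
$$\widehat\theta-u^\top\beta=\sum_i\omega_iU_i(\beta)+r^\top(\widetilde\beta-\beta).\tag{4}$$
Each $\omega_i$ is a linear combination of the entries of $Z_i$ with coefficients determined by earlier observations. The first term in (4) is therefore a martingale, however weak the instruments. The second term is proportional to the imbalance $r$, which step 4 shrinks geometrically when the instruments are informative.

Let $\xi(b)$ be the vector with entries $\omega_iU_i(b)/\widehat s$, and let $\widehat\xi=\xi(\widetilde\beta)$. Define
$$Q_0=\widehat s^{\,-2}\Big(\sum_i\omega_i^2X_iX_i^\top+rr^\top\Big)+\frac{\bar H}{\widehat\lambda^2},\qquad q_0(b)=(b-\widetilde\beta)^\top Q_0(b-\widetilde\beta).$$
This one quadratic form controls both the bias and the error in the self-normalization, since
$$|\xi(\beta)-\widehat\xi|_2^2+\big(r^\top(\widetilde\beta-\beta)/\widehat s\big)^2\le q_0(\beta).\tag{5}$$
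Section 4 uses the last batch to compute an upper confidence bound $\rho\in[0,\infty]$ for $q_0(\beta)^{1/2}$. The SBIV interval is
$$\widehat{\mathcal C}=\big[\widehat\theta-(\widehat t+\rho)\widehat s,\ \widehat\theta+(\widehat t+\rho)\widehat s\big],$$
where
$$\widehat t=\begin{cases}z+\epsilon&\text{if }\max\{\,||\widehat\xi|_2-1|,\ |\widehat\xi|_4\}+\rho\le a,\\[4pt]\dfrac\nu2\sqrt{\log(2/\delta)}\,\big(1+(|\widehat\xi|_2+\rho)^2\big)&\text{otherwise.}\end{cases}$$

### 3.2 Coverage

**Theorem 1.** *For every $n$, $d_X$ and $d_Z$,*
$$\inf_{(\beta,\mathbb P):\,\beta\in\mathcal I}\mathbb P\big(u^\top\beta\in\widehat{\mathcal C}\big)\ge1-\alpha.$$

**Remark 1.** The proof does not use the form of the pilot. Any other first stage computed from the first eight batches, such as the LASSO, preserves coverage. It also suffices that (2)-(3) hold conditionally on past observations, so the data may be dependent and non-identically distributed.

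## 4. Computation

The usual way to bound $q_0(\beta)$ is to maximize $q_0$ over a robust confidence set, which is a non-convex problem. We instead build a confidence set which is a quadric adapted to $q_0$.

**Algorithm 3 (bound).** Label the last batch $i=1,\dots,m$ and let $\zeta_i=LZ_i/k$. Writing $Q_i$ for half the Hessian of $q_i$, define the quadratic polynomials
$$q_i(b)=q_{i-1}\big(b+\zeta_iU_i(b)\big)+(\nu^2-1)\,(\zeta_i^\top Q_{i-1}\zeta_i)\,U_i(b)^2.\tag{6}$$
Return
$$\rho=\frac{q_m(\widetilde\beta)^{1/2}}{\sqrt\delta-\operatorname{tr}(Q_0^{-1}Q_m)^{1/2}}$$
if the denominator is positive, and $\rho=\infty$ otherwise.

**Proposition 2.** *For every $\beta\in\mathcal I$, with probability at least $1-\delta$ we have $\delta q_0(\beta)\le q_m(\beta)$, and hence $q_0(\beta)\le\rho^2$.*

The map $b\mapsto b+\zeta_iU_i(b)$ is a noisy step towards the solution of the moment conditions. When the instruments are informative, repeated composition with such maps flattens the polynomial, so $Q_m$ is small relative to $Q_0$. The last term in (6) pays for the noise, and makes $1/q_i(\beta)$ a supermartingale whether or not the instruments are informative.

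Each update in (6) takes $O(d_X^2)$ operations once $\zeta_i$ is known. If $d_X\le\min(n,d_Z)$, the whole interval takes $O(nd_Z\min(n,d_Z))$ operations, using the Woodbury formula for $\widehat W$ when $d_Z>n$. Otherwise $H$ is singular and the interval is $\mathbb R$.

## 5. Length of the interval

Write $U=U(\beta)$ and
$$M=\mathbb E[ZX^\top],\qquad\Sigma_Z=\mathbb E[ZZ^\top],\qquad\Sigma_X=\mathbb E[XX^\top],\qquad\Omega=\mathbb E[ZZ^\top U^2].$$
Let $\bar X=\Sigma_X^{-1/2}X$. Then $\lambda^2$ is the smallest eigenvalue of $\Sigma_X^{-1}M^\top\Sigma_Z^{-1}M$, and $\sigma^2=u^\top(M^\top\Omega^{-1}M)^{-1}u$.

We say that a design belongs to $\mathcal R(K)$ if (2) holds, $\Sigma_X$ is nonsingular, and the following conditions hold.

- **(R1)** $K^{-1}I\preceq\Sigma_Z\preceq KI$, $\ \mathbb E[U^2|Z]\ge1/K$ and $\mathbb E[U^4|Z]\le K$.
- **(R2)** For some $g\le d_X$, there is a stratum variable $S\in\{1,\dots,g\}$ with $\mathbb P(S=s)\le K/g$. The regressors and instruments are partitioned into $g$ groups, each with at most $Kd_X/g$ regressors and $Kd_Z/g$ instruments. Only those in group $S$ are nonzero.
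- **(R3)** With $G=(Z^\top,\bar X^\top)^\top$, $\ \mathbb E[\exp((y^\top G)^2/(Kg))\,|\,S]\le2$ for all unit vectors $y$.

With $g=1$, this is a sub-Gaussian design with an unrestricted first stage matrix. With $g>1$, it is a model in which treatments and instruments are interacted with strata to allow heterogeneous effects. The algorithm does not use $K$, $g$ or $\lambda$.

**Theorem 2.** *Fix $K,\alpha,\mu,\epsilon$. Consider any sequence of designs in $\mathcal R(K)$ and vectors $u$ along which $\kappa\to0$.*

*(a) We have $\rho\to0$ in probability, $\widehat t=z+\epsilon$ with probability approaching one, and*
$$\frac{\widehat\theta-u^\top\beta}{\widehat s}\Rightarrow\mathcal N(0,1),\qquad\widehat s=O_P\big(\sigma\sqrt{\chi/n}\big).$$

*(b) If also $\chi\to1$, then $\widehat s\le(1+C_K\epsilon)\,\sigma/\sqrt n$ with probability approaching one, where $C_K$ depends only on $K$.*

As $\epsilon\to0$, the critical value $z+\epsilon$ tends to the usual two-sided normal one. Part (b) therefore says that finite sample robustness can be had for an arbitrarily small asymptotic cost relative to the efficient Wald interval. For example, with $d_Z\asymp d_X$ and $\lambda$ bounded away from zero, $d_X\log(ed_X)=o(n)$ suffices. With fixed $d_X$ and $\lambda$, part (a) allows $d_Z=o(n^2)$ without sparsity.

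## 6. Limits on other robust methods

Call a confidence set *valid* if it covers $u^\top\beta$ with probability at least $1-\alpha$ whenever (2) and Class 1 hold. We place no limit on its computing time. We take $u=(1,\dots,1)^\top/d_X$, so that in the designs used in the proof $u^\top\beta$ is an average of stratum-specific effects.

**Theorem 3.** *Take any sequence $(n,d_X,d_Z,\lambda)$ with $d_Z$ a multiple of $d_X$ and $0<\lambda^2\le1/2$, and define $\chi,\kappa$ by (1). Take any sequence of valid sets. In each case below there is a sequence of designs in $\mathcal R(75)$ and Class 1, with smallest canonical correlation at least $\lambda$, having the stated property.*

*(a) If $\kappa\to\infty$, the set is unbounded with probability at least $1-\alpha-o(1)$.*

*(b) If $\kappa\to0$ and $\tau\in(0,1)$ is fixed, the set has diameter at least $(\tau/13)\,\sigma\sqrt{\chi/n}$ with probability at least $1-2\alpha-\tau-o(1)$.*

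Theorems 2 and 3 match, including the logarithm. The logarithm arises because a bounded interval must rule out that the instruments are irrelevant in any one of $d_X$ strata. Part (b) also shows that the efficient order $\sigma/\sqrt n$ cannot be guaranteed when $\chi\to\infty$.

## 7. Conclusion

Robust inference on one coefficient does not require projection or non-convex optimization. A single explicit interval has finite sample coverage, is informative down to the threshold at which all valid methods fail, and is asymptotically as short as the efficient interval, up to any prescribed factor, once $n\lambda^2$ also dominates $d_Z$.

There are two limitations. First, we have not optimized the constants or run simulations. The tolerance $a$ is very small, so the second, more conservative, value of $\widehat t$ will apply except in very large samples. The interval also depends on the order of the observations. Second, we do not exploit sparsity or allow for invalid instruments. SNIV does both, and may be informative when SBIV is not.

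## Appendix

Throughout, $|\cdot|=|\cdot|_2$ for vectors.

**Proof of Proposition 1.** Class 1 is immediate because $\psi$ is odd. For Class 2, let $x=c^\top ZU(\beta)$ and $v=\mathbb E x^2$. We have $|x-\psi(x)|\le x^4/4$ and $\psi(x)^2\ge x^2-x^4/4$. If $\mu_4v\le2$, these give
$$|\mathbb E\psi(x)|\le\mu_4v^2/4,\qquad\mathbb E\psi(x)^4\ge(\mathbb E\psi(x)^2)^2\ge v^2/4.$$
If $\mu_4v>2$, scaling $x$ down until $\mu_4v=2$ can only decrease $\psi(x)^4$. Hence $\mathbb E\psi(x)^4\ge\mu_4^{-2}$, while $|\mathbb E\psi(x)|\le1$. Since $\mu_4\ge1$, (3) holds with $\mu=\mu_4^2$ in both cases. For Class 3, argue conditionally on $Z$ and average. $\square$

**Lemma 1.** *If $|\mathbb E\psi(x)|\le\mu\mathbb E\psi(x)^4$, then $\mathbb E[(1-2x/\nu+x^2)^{-1}]\le1$.*

*Proof.* For $|x|\le1$,
$$\frac1{1-2x/\nu+x^2}-1-\frac{2x}\nu=-\frac{x^2(1-4/\nu^2+2x/\nu)}{1-2x/\nu+x^2}\le-\frac{x^2(1-3/\nu)}{5/2}\le-\frac{2\mu}\nu x^2.$$
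For $|x|>1$, replacing $x$ by $\psi(x)$ increases $(1-2x/\nu+x^2)^{-1}$. Hence this function is everywhere at most $1+(2/\nu)(\psi(x)-\mu\psi(x)^2)$. Take expectations and use $\psi^4\le\psi^2$. $\square$

**Lemma 2.** *Let $\xi=(\xi_1,\dots,\xi_p)$ be adapted to a filtration. Suppose that, conditionally on the past, every multiple of $\xi_i$ satisfies the hypothesis of Lemma 1. Then*

*(i)* $\ \mathbb P\big(|\sum_i\xi_i|>\frac\nu2\sqrt{\log(2/\delta)}\,(1+|\xi|_2^2)\big)\le\delta$;

*(ii)* $\ \mathbb P\big(|\sum_i\xi_i|>z+\epsilon,\ ||\xi|_2-1|\le a,\ |\xi|_4\le a\big)\le2\Phi(-z)+\delta$.

*Proof.* (i) Since $e^y\le(1-y)^{-1}$ for $y<1$, Lemma 1 gives $\mathbb E\exp(\pm2t\sum_i\xi_i/\nu-t^2|\xi|_2^2)\le1$. Apply Markov's inequality with $t^2=\log(2/\delta)$.

(ii) Let $f$ be the even $C^2$ function equal to $0$ on $[0,z]$ and $1$ on $[z+\epsilon,\infty)$, whose third derivative is $32/\epsilon^3$ on the outer quarters of $[z,z+\epsilon]$ and $-32/\epsilon^3$ on the middle half. Then $0\le f\le1$, $|f'|\le2/\epsilon$ and $|f''|\le8/\epsilon^2$.

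Let $v_*=(1+a)^2+a^2$, let $\mathsf g$ be standard normal, and put $F(t,v)=\mathbb Ef(t+\sqrt{v_*-v}\,\mathsf g)$. Suppose $v+x^2\le v_*$ and write $F_+=F(\cdot,v+x^2)$, so that $F(t,v)=\mathbb EF_+(t+x\mathsf g)$. Expand $F_+(t+x)$ and $F_+(t+x\mathsf g)$ to second order. The second-order terms cancel, and $|F_+'(t)-\partial_tF(t,v)|\le16x^2/\epsilon^3$. Since $(1+\mathbb E|\mathsf g|^3)/6+1/2<1$, we obtain
$$F(t+x,v+x^2)\le F(t,v)+x\,\partial_tF(t,v)+32|x|^3/\epsilon^3.\tag{7}$$

Let $x_i=a\psi(\xi_i/a)$, $T_i=\sum_{j\le i}x_j$ and $V_i=\sum_{j\le i}x_j^2$. Let $\tau$ be the first $i$ at which $V_i>(1+a)^2$ or $\sum_{j\le i}x_j^4>a^4$, with $\tau=p$ if there is none. As $|x_i|\le a\le1/10$, we have
$$V_\tau\le v_*,\qquad\sum_{i\le\tau}x_i^4\le2a^4,\qquad\sum_{i\le\tau}|x_i|^3\le1.22a.$$
By hypothesis, $|\mathbb E_{i-1}x_i|\le\mu a^{-3}\mathbb E_{i-1}x_i^4$, where $\mathbb E_{i-1}$ conditions on the past. Summing (7) gives
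$$\mathbb EF(T_\tau,V_\tau)\le F(0,0)+4\mu a/\epsilon+39.1a/\epsilon^3.$$
The bound on $f''$ gives $F(0,0)\le2\Phi(-z)+8.8a/\epsilon^2$. On the event in (ii), $x_i=\xi_i$ for all $i$, $\tau=p$, $f(T_p)=1$ and $v_*-V_p\le4.1a$. Thus $F(T_\tau,V_\tau)\ge1-16.4a/\epsilon^2$ on that event. As $F\ge0$, its probability is at most $2\Phi(-z)+(4\mu+65)a/\epsilon^3\le2\Phi(-z)+\delta$. $\square$

**Proof of Proposition 2.** By induction, each $q_i$ is a nonnegative quadratic polynomial. Expanding (6),
$$q_i(b)=q_{i-1}(b)+\nabla q_{i-1}(b)^\top\zeta_i\,U_i(b)+\nu^2(\zeta_i^\top Q_{i-1}\zeta_i)\,U_i(b)^2.\tag{8}$$
Nonnegativity implies $(\nabla q_{i-1}(b)^\top\zeta)^2\le4q_{i-1}(b)\,\zeta^\top Q_{i-1}\zeta$ for all $\zeta$.

Condition on all earlier observations. There is nothing to prove if $q_0(\beta)=0$. If $q_{i-1}(\beta)>0$, put
$$x_i=-\frac{\nu\,\nabla q_{i-1}(\beta)^\top\zeta_i\,U_i(\beta)}{2q_{i-1}(\beta)}.$$
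Then $q_i(\beta)\ge q_{i-1}(\beta)(1-2x_i/\nu+x_i^2)>0$. Moreover, $x_i=c^\top Z_iU_i(\beta)$ with $c$ determined by the past. By (3) and Lemma 1, $q_0(\beta)/q_i(\beta)$ is a supermartingale starting at $1$. Markov's inequality gives the first claim.

For a nonnegative quadratic, the triangle inequality gives
$$\big|q_m(\beta)^{1/2}-q_m(\widetilde\beta)^{1/2}\big|\le\big((\beta-\widetilde\beta)^\top Q_m(\beta-\widetilde\beta)\big)^{1/2}\le\big(\operatorname{tr}(Q_0^{-1}Q_m)\,q_0(\beta)\big)^{1/2}.\tag{9}$$
Combining this with $\delta q_0(\beta)\le q_m(\beta)$ gives the second claim. $\square$

**Proof of Theorem 1.** Condition on the first eight batches, and suppose that Algorithm 2 has not returned $\mathbb R$. By (3), Lemma 2 applies to $\xi=\xi(\beta)$. With probability at least $1-\delta-(\alpha-2\delta)-\delta=1-\alpha$, neither event in Lemma 2 occurs and $q_0(\beta)\le\rho^2$. Suppose this is the case.

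By (5), $|\xi-\widehat\xi|_4\le|\xi-\widehat\xi|_2\le\rho$. If the first case in the definition of $\widehat t$ applies, then $||\xi|_2-1|\le a$ and $|\xi|_4\le a$, so $|\sum_i\xi_i|\le z+\epsilon$. In the second case, part (i) gives $|\sum_i\xi_i|\le\widehat t$. Either way, (4) and (5) give $|\widehat\theta-u^\top\beta|\le(\widehat t+\rho)\widehat s$. $\square$

**Proof of Theorem 2.** Constants $C$, and those implicit in $\asymp$, may depend on $K,\alpha,\mu,\epsilon$. Statements about random quantities hold with probability approaching one. We repeatedly condition on earlier observations and use the fact that a nonnegative variable with conditional mean $O_P(x)$ is $O_P(x)$.

The procedure is equivariant under nonsingular linear maps of $X$ and rescaling of $u$. Since $M^\top M$ is block diagonal across strata, we may assume $M^\top M=I$ and $|u|=1$ without affecting (R1)-(R3). Then $\|\Sigma_X\|\asymp\lambda^{-2}$, $\Omega\asymp I$ and $\sigma\asymp1$. Put
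$$D=d_X/\lambda^2,\qquad\eta^2=D\ell/n,\qquad\text{so that }\kappa=\eta^2\chi.$$

*Step 1: the design.* Conditioning on $S$ and using (R2), (R3) and Cauchy–Schwarz gives
$$\mathbb E[|X|^2ZZ^\top]\preceq CD\,I,\qquad\mathbb E[|Z|^2ZZ^\top]\preceq Cd_ZI,\qquad\mathbb E(c^\top Z)^4\le Cd_X|c|^4.\tag{10}$$
Let $\widehat M=\mathbb E_B[ZX^\top]$ for a batch $B$. Let $A$ be a block diagonal $d_Z\times d_X$ matrix, independent of $B$, with $\|A\|\le C$. We claim that
$$\|A^\top(\widehat M-M)\|=O_P(\eta),\qquad\|\widehat M-M\|^2=O_P(\eta^2+\chi-1),\qquad\|\mathbb E_B[\bar X\bar X^\top]-I\|=o_P(1).\tag{11}$$

For unit vectors $y,y'$ supported on one group, $x=(y^\top G)(y'^\top G)$ satisfies $\mathbb E|x|^p\le p!\,(Cg)^{p-1}$ for all integers $p\ge2$. Under this condition, Bernstein's inequality (Boucheron et al., 2013, Theorem 2.10) gives
$$|\mathbb E_Bx-\mathbb Ex|\le2\sqrt{Cgt/m}+Cgt/m$$
with probability at least $1-2e^{-t}$. The norm of a $p\times p'$ matrix is at most twice the maximum of its bilinear form over nets of sizes $9^p$ and $9^{p'}$. Apply this to each diagonal block and take a union bound over strata.

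For the first and third claims in (11), the blocks have dimension at most $Kd_X/g$. We may thus take $t$ of order $d_X/g+\log g$, so $gt=O(d_X\ell)=o(m)$. Both claims follow, using $\|\Sigma_X\|^{1/2}\le C/\lambda$. For the second claim, $gt=O(d_Z+d_X\ell)$, which suffices if $d_Z\le m$. If $d_Z>m$, the same argument gives $\|\mathbb E_B[ZZ^\top]\|=O_P(d_Z/m)$. We then use $\|\widehat M\|^2\le\|\mathbb E_B[ZZ^\top]\|\,\|\mathbb E_B[XX^\top]\|$.

*Step 2: the pilot matrix.* In both runs of Algorithm 1, $W$ is block diagonal, independent of the three batches, and satisfies $\epsilon I\preceq W\preceq(2/\epsilon)I$. Let $E_j=\widehat M_j-M$. By (11), $\|\widehat M_1\|^2=O_P(\chi)$ and $\|M^\top WE_1\|=O_P(\eta)$. Applying (11) to $B_2$, with $A$ an orthonormal basis for the columns of $W\widehat M_1$, gives
$$|E_2^\top W\widehat M_1y|\le O_P(\eta)\,|W\widehat M_1y|\quad\text{uniformly in }y.$$
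Therefore $H=M^\top WM+O_P(\sqrt\kappa)$, so $\bar H\asymp I$ and $\|H^{-1}\|\le C$. Since $I-LM=LE_2$,
$$\|L\|^2=O_P(\chi),\qquad|(I-LM)^\top u|\le O_P(\eta)\,|L^\top u|,\qquad\|I-LM\|=o_P(1).\tag{12}$$
Also $\widehat\lambda\asymp\lambda$, so $\widehat\kappa\asymp\kappa$. Using $D\chi=n\kappa/\ell$ and $m/k=\ell/\sqrt{\widehat\kappa}$,
$$D\chi/k=o_P(1),\qquad k/m=o_P(1),\qquad d_X\ell\,e^{-m/k}=o_P(1).\tag{13}$$

*Step 3: the pilot estimator.* Let $\Delta_i$ be the error $b-\beta$ after $i$ updates in Algorithm 1. The initial error is $\Delta_0=H^{-1}\widehat M_1^\top W\mathbb E_{B_2}[ZU]$, so $|\Delta_0|^2=O_P(d_X\chi/m)$. The update is
$$\Delta_i=\Delta_{i-1}+LZ_i(U_i-X_i^\top\Delta_{i-1})/k.$$
Let $e_i=\|\mathbb E[\Delta_i\Delta_i^\top]\|$, conditionally on the batches before $B_3$. Splitting $y^\top\Delta_i$ into its conditional mean and fluctuation for a unit vector $y$, and using (10), (12) and (13),
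$$e_i\le\|I-LM/k\|^2e_{i-1}+\frac{C\|L\|^2}{k^2}(1+De_{i-1})\le\Big(1-\frac1k\Big)e_{i-1}+\frac{C\|L\|^2}{k^2}.$$
Hence $\Delta=\widetilde\beta-\beta$ satisfies
$$\|\mathbb E[\Delta\Delta^\top]\|=O_P(\chi/k).\tag{14}$$
For $c$ determined before $B_3$ and a new observation $(Z,X)$, (10), (13) and (14) give
$$\mathbb E[(c^\top Z)^2(X^\top\Delta)^2]=o_P(|c|^2).\tag{15}$$

*Step 4: the standard error.* Let $c=L^\top u$, from the second run. By (12), $1-o_P(1)\le|M^\top c|\le|c|=O_P(\sqrt\chi)$. By (10) and (R1), $\mathbb E(c^\top ZU)^4\le Cd_X|c|^4$, and $d_X/m\to0$. Chebyshev's inequality and (15) then give
$$N\widehat s^{\,2}=(1+o_P(1))\,c^\top\Omega c\asymp|c|^2.\tag{16}$$
In particular, $\widehat s=O_P(\sigma\sqrt{\chi/n})$.

*Step 5: balancing.* The conditional mean of $r_0$ is $(I-LM)^\top u$, and the trace of its conditional variance is at most $CD|c|^2/N$. So $|r_0|=O_P(\eta|c|)$ by (12).

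Let $\varrho_i=\mathbb E|r_i|^2$, conditionally on the observations before step 4 of Algorithm 2. By (10), (12), (13) and $\gamma_i\le1/k$,
$$\varrho_i\le\big(1-2\gamma_i(1-\|I-LM\|)+CD\|L\|^2\gamma_i^2\big)\varrho_{i-1}\le(1-\tfrac32\gamma_i)\varrho_{i-1}.$$
Since $\gamma_{i+1}\le\gamma_i/(1-\gamma_i)$, it follows that $\gamma_{i+1}\varrho_i\le(1-\gamma_i/2)\gamma_i\varrho_{i-1}$. Summing, and noting that $\gamma_i=1/k$ for $i>m$,
$$\sum_{i=1}^{2m}\gamma_i^2\varrho_{i-1}\le\frac{2|r_0|^2}m,\qquad\varrho_{2m}\le e^{-m/k}|r_0|^2.$$
Now $\|L\|^2|r_0|^2/m=O_P(\kappa|c|^2/n)=o_P(\widehat s^{\,2})$. Hence, over the $2m$ balancing observations,
$$\sum\xi_i(\beta)=o_P(1),\qquad\sum\xi_i(\beta)^2=o_P(1),\qquad\widehat s^{\,-2}\sum\omega_i^2|X_i|^2=o_P(D).\tag{17}$$
Over the main sample, $\widehat s^{\,-2}\sum\omega_i^2|X_i|^2=O_P(D)$ by (10). Also $|r|^2/\widehat s^{\,2}=O_P(D\ell e^{-m/k})=o_P(D)$, and $\operatorname{tr}(\bar H)/\widehat\lambda^2=O_P(D)$. Therefore
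$$\operatorname{tr}Q_0=O_P(D),\qquad\|Q_0^{-1}\|\le C\lambda^2.$$
Given the first six batches, $\widetilde\beta$ is independent of $\sum\omega_i^2X_iX_i^\top+rr^\top$. So (14) and (16) give $q_0(\beta)=O_P(D\chi/k)=o_P(1)$.

*Step 6: the bound $\rho$.* By (8),
$$Q_i=Q_{i-1}-X_i\zeta_i^\top Q_{i-1}-Q_{i-1}\zeta_iX_i^\top+\nu^2(\zeta_i^\top Q_{i-1}\zeta_i)X_iX_i^\top.$$
Using (10), (12) and (13),
$$\mathbb E_{i-1}\operatorname{tr}Q_i\le\operatorname{tr}Q_{i-1}-\frac2k\operatorname{tr}(Q_{i-1}LM)+\frac{CD\|L\|^2}{k^2}\operatorname{tr}Q_{i-1}\le\Big(1-\frac1k\Big)\operatorname{tr}Q_{i-1}.$$
Thus $\operatorname{tr}(Q_0^{-1}Q_m)=O_P(d_Xe^{-m/k})=o_P(1)$. By (2) and (8), conditionally on the observations before the last batch,
$$\mathbb Eq_m(\beta)\le q_0(\beta)+\frac{C\|L\|^2}{k^2}\sum_{i=1}^m\mathbb E\operatorname{tr}Q_{i-1}\le q_0(\beta)+\frac{C\|L\|^2\operatorname{tr}Q_0}k=o_P(1).$$
By (9), $q_m(\widetilde\beta)=o_P(1)$, and so $\rho=o_P(1)$.

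*Step 7: part (a).* Given the first eight batches, the main-sample terms $\xi_i(\beta)$ are i.i.d. with mean zero. By (16), their variances sum to $1+o_P(1)$, and their fourth moments sum to $O_P(d_X/n)=o_P(1)$. Lyapunov's theorem, Chebyshev's inequality and (17) give
$$\sum_i\xi_i(\beta)\Rightarrow\mathcal N(0,1),\qquad|\xi(\beta)|_2=1+o_P(1),\qquad|\xi(\beta)|_4=o_P(1).$$
Part (a) follows from (4), (5) and $q_0(\beta)+\rho=o_P(1)$.

*Step 8: part (b).* Write $c(W)=WM(M^\top WM)^{-1}u$. When $\chi\to1$, (11) gives $\|E_j\|=o_P(1)$, so $c=c(\widehat W)+o_P(1)$. Let
$$\Omega_\epsilon=\mathbb E[ZZ^\top\min(U^2,1/\epsilon)],\qquad W_\epsilon=(\Omega_\epsilon+\epsilon I)^{-1}+\epsilon I.$$
For any bounded nonrandom $x$, we have $|(\widehat\Omega-\Omega_\epsilon)x|=o_P(1)$. Indeed, the trace of the conditional variance is at most $Cd_Z/m\to0$ by (10). The conditional mean is $o_P(1)$ by (15), because $t\mapsto\min(t^2,1/\epsilon)$ is Lipschitz and $\|\Sigma_Z\|\le K$.

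Let $y=(M^\top W_\epsilon M)^{-1}u$. The resolvent identity gives
$$|(\widehat W-W_\epsilon)My|\le\epsilon^{-1}\big|(\widehat\Omega-\Omega_\epsilon)(\Omega_\epsilon+\epsilon I)^{-1}My\big|=o_P(1).$$
Since
$$c(\widehat W)-c(W_\epsilon)=\big(I-\widehat WM(M^\top\widehat WM)^{-1}M^\top\big)(\widehat W-W_\epsilon)My,$$
we get $c=c(W_\epsilon)+o_P(1)$.

By (R1), $0\preceq\Omega-\Omega_\epsilon\preceq K^2\epsilon I$, and the eigenvalues of $\Omega$ and $\Omega_\epsilon+\epsilon I$ are bounded above and below in terms of $K$ alone. So $\|W_\epsilon-\Omega^{-1}\|\le C_K\epsilon$ and $|c(W_\epsilon)-c(\Omega^{-1})|\le C_K\epsilon$. Finally, $c(\Omega^{-1})^\top\Omega\,c(\Omega^{-1})=\sigma^2$ and $N\ge(1-\epsilon)n$. Part (b) follows from (16). $\square$

**Proof of Theorem 3.** Put $d=d_X$, $J=d_Z/d$ and $w=n\lambda^2/d$, so that $\chi=1+J/w$ and $\kappa=\ell\chi/w$.

*The designs.* Let $S$ be uniform on $\{1,\dots,d\}$, $\widetilde Z\sim\mathcal N(0,I_J)$, $V\sim\mathcal N(0,1)$ and $Y\sim\mathcal N(0,1+t)$, all independent. With $\mathbf e_s$ the $s$th coordinate vector, set
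$$Z=\sqrt d\,\mathbf e_S\otimes\widetilde Z,\qquad X=\sqrt d\,\widetilde X\,\mathbf e_S,\qquad\widetilde X=\pi_S^\top\widetilde Z+V,\qquad\beta=0.$$
We use two priors on the first stage coefficients.

- Prior F: $t=0$, and the $\pi_s$ are fixed with $|\pi_s|^2=2\lambda^2$.
- Prior G: $t=8\lambda^2$, and the $\pi_s$ are i.i.d. $\mathcal N(0,tI_J/J)$.

All these designs are in Class 1 and $\mathcal R(75)$. Call $\pi$ *good* if $\min_s|\pi_s|^2\ge2\lambda^2$. For good $\pi$, the smallest canonical correlation is at least $\lambda$ and $\sigma^2\le5/(2d\lambda^2)$. Under G, a Chernoff bound shows that $\pi$ is good with probability at least $1-de^{-J/4}$. Let $\mathbb Q$ be the law of the sample, averaged over the prior.

Under G, let $\mathbf Z_s$ be the $n_s\times J$ matrix of values of $\widetilde Z$ in stratum $s$. Given the labels and $\mathbf Z_s$, the values of $\widetilde X$ in that stratum are centered normal with covariance $I+t\mathbf Z_s\mathbf Z_s^\top/J$. Let $x_1,\dots,x_{n_s}$ be its eigenvalues divided by $1+t$, so that $x_i\ge1/(1+t)$. The expected squared Frobenius norm of $\mathbf Z_s\mathbf Z_s^\top/J-I$ is $\mathbb E[n_s(n_s+1)]/J$. Hence
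$$\Lambda:=\mathbb E\sum_i\frac{(x_i-1)^2}{x_i}\le\frac{t^2\,\mathbb E[n_s(n_s+1)]}J\le\frac{64(w^2+w)}J.\tag{18}$$

*Part (a).* Let $\mathbb Q_s$ be the same as $\mathbb Q$, except that in stratum $s$ the variable $\widetilde X$ is $\mathcal N(0,1+t)$ and independent of everything else. In every design in this mixture, each multiple of $\mathbf e_s$ satisfies (2) and Class 1. A valid set therefore contains any given real number with $\mathbb Q_s$-probability at least $1-\alpha$. The same holds under $\bar{\mathbb Q}=d^{-1}\sum_s\mathbb Q_s$.

Let $h=\mathrm{KL}(\mathbb Q_s\|\mathbb Q)$. Under F, $h=w$. Under G,
$$h=\tfrac12\mathbb E\sum_i(1/x_i-1+\log x_i)\le\Lambda/2.$$
If $w\le\ell\kappa^{-1/4}$, use F. Otherwise use G. In the latter case, for large $\kappa$, the identity $\kappa=\ell/w+\ell J/w^2$ gives
$$w^2/J\le2\ell/\kappa,\qquad w/J\le2\kappa^{-3/4},\qquad J\ge\sqrt\kappa\,\ell/2.$$
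In both cases, $h=o(\ell)$ and $\pi$ is good with probability approaching one.

We show that the total variation distance $\mathrm{TV}(\bar{\mathbb Q},\mathbb Q)$ tends to zero. Along subsequences with bounded $d$, we have $h\to0$ and Pinsker's inequality applies. Suppose then that $d\to\infty$. Under $\mathbb Q$, given the labels, the ratios $\mathcal L_s=d\mathbb Q_s/d\mathbb Q$ are independent with mean one. Truncating them at $\sqrt d$ and bounding the conditional variance of their average gives
$$\mathrm{TV}(\bar{\mathbb Q},\mathbb Q)=\mathbb E_{\mathbb Q}\Big(1-\frac1d\sum_s\mathcal L_s\Big)_+\le\mathbb Q_1(\mathcal L_1>\sqrt d)+d^{-1/4}\le\frac{2(h+1)}{\log d}+d^{-1/4}\to0.$$
The last inequality uses $\mathbb E_{\mathbb Q_1}(\log\mathcal L_1)_+\le h+1/e$.

So each integer lies in the set with $\mathbb Q$-probability at least $1-\alpha-o(1)$, uniformly over the integers. By the reverse Fatou lemma, the set contains infinitely many integers with at least this probability. As $\mathbb Q$ is a mixture, the same bound holds, up to $o(1)$, for some good $\pi$.

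*Part (b).* Use F if $J\le w$, and G otherwise. Since $w/\ell\to\infty$, $\pi$ is good with probability approaching one. Let $\mathbb Q^\phi$ be obtained from $\mathbb Q$ by replacing $(Y,\widetilde X)$ with
$$(Y',\widetilde X')=(Y\cos\phi+\widetilde X\sin\phi,\ \widetilde X\cos\phi-Y\sin\phi).$$
Then $Y'-\widetilde X'\tan\phi=Y/\cos\phi$. So (2) and Class 1 hold with $u^\top\beta=\tan\phi/\sqrt d$.

Under F only the conditional mean changes, and $\mathrm{KL}(\mathbb Q^\phi\|\mathbb Q)\le dw\phi^2$. Under G, diagonalizing each stratum's covariance gives $\mathrm{KL}(\mathbb Q^\phi\|\mathbb Q)=\frac12d\Lambda\sin^2\phi$. By (18), in both cases the divergence is at most $128\,dw\phi^2/\chi$ once $w\ge1$.

Take $\phi=(\tau/8)\sqrt{\chi/(dw)}$, which tends to zero. Pinsker's inequality gives $\mathrm{TV}(\mathbb Q^\phi,\mathbb Q)\le\tau$. Hence, with $\mathbb Q$-probability at least $1-2\alpha-\tau$, a valid set contains both $0$ and $\tan\phi/\sqrt d$. For good $\pi$,
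$$\frac{\tan\phi}{\sqrt d}\ge\frac\tau8\sqrt{\frac{\chi}{dn\lambda^2}}\ge\frac\tau{13}\,\sigma\sqrt{\frac\chi n}.$$
Passing from the mixture to a good $\pi$ completes the proof. $\square$
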